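\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\epsilon}

\title[Exact survival asymptotics]{Exact asymptotics for the survival probability of the branching random walk killed below a linear boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the asymptotic behavior, multiplicative constant included, of the probability that a branching random walk survives above a line whose slope tends to the critical one. This sharpens estimates of Gantert, Hu and Shi, and of B\'erard and Gou\'er\'e. The reproduction law is general and may be arithmetic. It is subject to two third-moment conditions, each of which is necessary when the other holds.
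\end{abstract}

\maketitle

\section{Introduction}

Let $(\xi_j)$ be a point process on $\R$, with a possibly random or infinite number of points. Starting from one ancestor, build a tree in which the children of each individual are displaced from their parent according to an independent copy of $(\xi_j)$. For a vertex $u$, write $|u|$ for its generation and $S(u)$ for the sum of the displacements between the root and $u$. Throughout the paper we use the normalization known as the boundary case, with finite variance:
\begin{equation}\label{e:boundary}
\E\sum_j e^{\xi_j}=1,\qquad \E\sum_j \xi_je^{\xi_j}=0,\qquad \sigma^2:=\E\sum_j \xi_j^2e^{\xi_j}\in(0,\infty).
\end{equation}
The critical slope is then zero. For $\eps>0$ and $x\in\R$, let $q_\eps(x)$ be the probability that some infinite ray $root=u_0,u_1,\ldots$ satisfies $x+S(u_k)\ge-\eps k$ for all $k\ge0$. This is the survival probability of the population started at $x$ and killed below the line of slope $-\eps$. We study it as $\eps\to0$, and we set
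$$\omega:=\sqrt{2\eps}/\sigma.$$

The basic example is binary branching with i.i.d.\ steps $\zeta_1,\zeta_2$, killed below a line of slope $v$. Let $\Lambda$ be the log-Laplace transform of the steps, let $t^*>0$ solve $t^*\Lambda'(t^*)-\Lambda(t^*)=\log2$, and let $v^*=\Lambda'(t^*)$. Then $\xi_j=t^*(\zeta_j-v^*)$ satisfies (\ref{e:boundary}), with $\sigma^2=(t^*)^2\Lambda''(t^*)$ and $\eps=t^*(v^*-v)$. For this example, B\'erard and Gou\'er\'e \cite{BG} proved the following.

\begin{theorem}[\cite{BG}]\label{t:old}
For binary branching with bounded i.i.d.\ steps,
$$\log q_\eps(0)=-\pi/\omega+O(\log\eps).$$
\end{theorem}

The leading term is due to Gantert, Hu and Shi \cite{GHS}, who treat general reproduction laws with exponential moments. Mallein \cite{Mal} obtained it under second-moment assumptions. In \cite{BG} the error is bounded above by a constant, and a two-sided $O(1)$ is suggested on the basis of the non-rigorous analysis of Derrida and Simon \cite{DS,SD}. Aldous \cite{Ald} had obtained such an error term for Bernoulli steps and slope $1/2$, when the Bernoulli parameter approaches its critical value. For branching Brownian motion, Berestycki, Berestycki and Schweinsberg \cite{BBS} found an equivalent of the survival probability itself. To our knowledge, no such equivalent was known for branching random walks.

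Some notation is needed to state it. Since $\sum e^{\xi_j}<\infty$, we may order the points so that $\xi_1\ge\xi_2\ge\cdots$. Define a pair $(X,J)$, the displacement and the rank of a size-biased child, by
\begin{equation}\label{e:XJ}
\E\,\varphi(X,J)=\E\sum_j e^{\xi_j}\varphi(\xi_j,j),\qquad\varphi\ge0.
\end{equation}
Thus $\E X=0$ and $\E X^2=\sigma^2$. Let $(\Sigma_k)$ be the random walk started at $0$ with steps distributed as $X$. Let $H,H_1,H_2,\ldots$ be independent copies of the absolute value of its first negative position. One has $\E H<\infty$ \cite[XVIII.5]{Fel}, and we put
$$R(x):=\E(H)\sum_{k\ge0}\P(H_1+\cdots+H_k\le x),$$
so that $R(0)=\E H$ and $R(x)\sim x$ at $+\infty$. Finally, under (\ref{e:boundary}), one has almost surely
\begin{equation}\label{e:mart}
\sum_{|u|=k}e^{S(u)}\to0,\qquad -\sum_{|u|=k}S(u)e^{S(u)}\to D\in[0,\infty),
\end{equation}
see \cite{Lyo} and \cite[Theorem 5.1]{BK04}. Our main result is the following.

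\begin{theorem}\label{t:main}
Fix $x\ge0$ and let $\eps\to0$.
\begin{itemize}
\item[(i)] Assume $\E|X|^3<\infty$ and $\E\log^3J<\infty$. Then the constants
$$c_0:=\frac{\E H^2}{2\,\E H},\qquad c_1:=1-\gamma+\lim_{s\downarrow0}\Big(\E D^{1-s}-\frac1s\Big),$$
where $\gamma$ is Euler's constant, are well defined and finite, and
$$q_\eps(x)\sim e^{c_0+c_1}R(x)\,e^x\exp\Big(-\frac{\pi\sigma}{\sqrt{2\eps}}\Big).$$
\item[(ii)] If $\E|X|^3<\infty$ and $\E\log^3J=\infty$, then $e^{\pi/\omega}q_\eps(x)\to0$.
\item[(iii)] If $\E|X|^3=\infty$ and $\E\log^3J<\infty$, then $e^{\pi/\omega}q_\eps(x)\to\infty$.
\end{itemize}
\end{theorem}

Case (i) contains the settings of \cite{BG} and \cite{GHS}; see the Appendix. In the binary example it says that the survival probability from the origin is equivalent to
$$e^{c_0+c_1}\,\E(H)\,\exp\Bigg(-\pi\sqrt{\frac{\Lambda''(t^*)t^*}{2(v^*-v)}}\Bigg).$$
No oscillating factor appears when the steps are arithmetic.

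We also describe $q_\eps(x)$ over the whole range of starting points, as is done in \cite{BBS} for branching Brownian motion. Second moments are enough for this.

\begin{theorem}\label{t:profile}
Assume $\E\log^2J<\infty$. There exists $L=L(\eps)\sim\pi/\omega$ such that, as $\eps\to0$:
\begin{itemize}
\item[(i)] $q_\eps(x)\sim R(x)e^{x-L}$ for each fixed $x\ge0$;
\item[(ii)] $q_\eps(x)\sim\frac L\pi\sin(\frac{\pi x}L)e^{x-L}$ whenever $x\to\infty$ and $L-x\to\infty$;
\item[(iii)] $q_\eps(L+x)\to\theta(x):=1-\E\exp(-e^xD)$, uniformly in $x\in\R$.
\end{itemize}
\end{theorem}

In case (i) of Theorem \ref{t:main}, we thus have $L=\pi/\omega-c_0-c_1+o(1)$. Our last result describes what replaces these constants when a third moment is infinite. Put
$$\Theta:=1+|X|+\log J,\qquad \beta:=\E\big[\Theta^2\min(\Theta,1/\omega)\big],$$
$$\Psi(a,b):=\frac\pi2\Big(\cos a-1+\frac{a^2}2\Big)-\int_0^\pi\un_{\{t<a\text{ or }t>\pi-b\}}\sin t\,\sin(t-a)\,dt.$$

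\begin{theorem}\label{t:second}
Assume $\E\Theta^2<\infty$ and $\E\Theta^3=\infty$, so that $1\ll\beta\ll1/\omega$. Then
$$\log q_\eps(0)=-\frac\pi\omega+\frac2{\sigma^2\omega^3}\,\E\,\Psi(\omega X,\omega\log J)+o(\beta),$$
and the middle term is $O(\beta)$.
\end{theorem}

When both third moments are infinite, the effects seen in (ii) and (iii) of Theorem \ref{t:main} compete. We do not decide whether they can cancel to within a bounded error.

As in \cite{BG}, we work from the non-linear equation satisfied by $q_\eps$, but we do not construct super- or sub-solutions. Following Durrett and Liggett \cite{DL}, we tilt the equation into a Poisson equation for the walk $(\Sigma_k)$; see also \cite{BIM}. Wiener's lemma then gives a Lipschitz estimate, which confines the source term to the vicinity of two points, $0$ and $L$. The distance between these points is read off from the Fourier transform of the equation at the single frequency $\omega$. Locating a front through an integral transform of the non-linear term is close in spirit to the method of Berestycki, Brunet and Derrida \cite{BBD} for the F-KPP equation.

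Section \ref{s:eq} sets up the equation and bounds its non-linear part. Section \ref{s:lin} deals with the linear part and produces the sine profile. Section \ref{s:ends} treats the two ends of this profile and proves Theorem \ref{t:profile}. Theorems \ref{t:main} and \ref{t:second} are proved in Section \ref{s:proof}, and Section \ref{s:BD} relates the results to the Brunet--Derrida picture. The Appendix compares our moment assumptions with the usual ones.

\section{The equation for the survival probability}\label{s:eq}

From now on $\eps$ is small, and we write $q:=q_\eps$, $Y:=X+\eps$ and $\ell:=\pi/\omega$. The letters $c,C$ denote positive constants that do not depend on $\eps$. Fourier transforms are defined by $\hat\varphi(t)=\int e^{\ii tx}\varphi(x)dx$.

\subsection{Statement of the results}

The function $q$ is non-decreasing and vanishes on $(-\infty,0)$. Conditioning on the first generation gives
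\begin{equation}\label{e:q}
q(x)=1-\E\prod_j\big(1-q(x+\eps+\xi_j)\big),\qquad x\ge0.
\end{equation}
The following fact is classical, and we include a proof for completeness.

\begin{lemma}\label{l:pos}
For every $\eps>0$, one has $q(0)>0$.
\end{lemma}

We may therefore define $L$ and $f$ by
$$e^{-L}:=\frac{\omega^2}2\int_0^\infty e^{-x}q(x)\,dx,\qquad f(x):=e^{L-x}q(x).$$
Since $q\le1$, we have $L\to\infty$. Moreover,
\begin{equation}\label{e:f}
\int f=\frac2{\omega^2},\qquad f(x)\le e^{L-x},\qquad f(x)\le e^zf(x+z)\ \text{ for }z\ge0.
\end{equation}
The source term of the equation is
$$g(x):=e^\eps\,\E f(x+Y)-f(x).$$
We split it into $m:=g\un_{(-\infty,0)}$, which comes from the killing, and $n:=g\un_{[0,\infty)}$, which comes from the non-linearity.

\begin{prop}\label{p:eq}
One has $g\ge0$ and $\int g\to\sigma^2$. Moreover $\hat g(\omega)=\psi\hat f(\omega)$, where
\begin{equation}\label{e:psi}
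\psi=\E\big[e^{-\ii\omega X}-1+\ii\omega X+\tfrac12\omega^2X^2\big]-\ii\eps\omega+O(\omega^4)=o(\omega^2).
\end{equation}
For $x\ge0$ and $\eta\in(0,1]$,
\begin{align}
n(x)&\ge e^\eps\,\E\big[f(x+Y)\big(1-e^{-(J-1)q(x+Y)}\big)\big],\label{e:nlow}\\
n(x)&\le e^\eps\,\E\big[f(x+Y)\min\big(1,C_\eta J^{1+\eta}q(x+Y)\big)\big].\label{e:nup}
\end{align}
\end{prop}

\subsection{Proofs}

\begin{proof}[Proof of Lemma \ref{l:pos}]
The event $A=\{\Sigma_l+l\eps\ge0\text{ for all }l\}$ has positive probability, because the drift is positive. Approximating $A$ by events that depend on finitely many steps, we get from the central limit theorem that $\liminf_k\P(A,\Sigma_k\le-\sqrt k)>0$. By iteration of (\ref{e:XJ}), the mean size of generation $k$ of the killed process started at $0$ is
$$\E\big[e^{-\Sigma_k};\ \Sigma_l+l\eps\ge0\text{ for }l\le k\big]\ge e^{\sqrt k}\,\P(A,\Sigma_k\le-\sqrt k).$$
This exceeds $1$ for large $k$. At multiples of such a $k$, the killed process dominates a supercritical Galton--Watson process.
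\end{proof}

\begin{proof}[Proof of Proposition \ref{p:eq}]
Fix $x\ge0$ and put $a_j=q(x+\eps+\xi_j)$, a non-increasing sequence. By (\ref{e:XJ}), for $\varphi\ge0$,
\begin{equation}\label{e:tilt}
e^{L-x}\,\E\sum_ja_j\varphi(a_j,j)=e^\eps\,\E\big[f(x+Y)\varphi(q(x+Y),J)\big].
\end{equation}
Taking $\varphi=1$ and using (\ref{e:q}), we obtain $n(x)=e^{L-x}\E N$, where
$$N:=\sum_ja_j-1+\prod_j(1-a_j)=\sum_ja_j\Big(1-\prod_{l<j}(1-a_l)\Big).$$
Since $a_l\ge a_j$ for $l<j$, we have $N\ge\sum_ja_j(1-e^{-(j-1)a_j})$. With (\ref{e:tilt}), this gives (\ref{e:nlow}).

Next let $C_\eta=\sum_jj^{-1-\eta}$ and $I=\{j:C_\eta j^{1+\eta}a_j\le1\}$. In the first expression for $N$, discard the factors of the product with $j\notin I$. The Cauchy--Schwarz inequality then gives
$$N\le\sum_{j\notin I}a_j+\Big(\sum_{j\in I}a_j\Big)^2\le\sum_{j\notin I}a_j+C_\eta\sum_{j\in I}j^{1+\eta}a_j^2,$$
whence (\ref{e:nup}).

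Clearly $m\ge0$, so $g\ge0$. Also $\int g=(e^\eps-1)\int f\to\sigma^2$. Finally $\psi=e^{\eps(1-\ii\omega)}\E e^{-\ii\omega X}-1$, and (\ref{e:psi}) follows from $\eps=\omega^2\E(X^2)/2$.
\end{proof}

\section{Analysis of the linear equation}\label{s:lin}

This section uses no moment assumption beyond (\ref{e:boundary}). Let $P\varphi(x):=\E\varphi(x+X)$ and $\Delta(x):=e^\eps f(x+\eps)-f(x)$. By (\ref{e:f}), $\Delta\ge0$ and $\int\Delta=\int g$. The definition of $g$ now reads
\begin{equation}\label{e:poisson}
Pf-f=g-P\Delta,
\end{equation}
and the right-hand side is bounded in $L^1$ as $\eps\to0$.

\subsection{A priori bounds}

The group $G:=\{\lambda\in\R:\E e^{\ii\lambda X}=1\}$ is either of the form $\lambda_0\mathbb Z$ with $\lambda_0>0$, or equal to $\{0\}$, in which case we set $\lambda_0=\infty$. Let $\mathcal S_0$ be the set of Schwartz functions whose Fourier transform has compact support in $(-\lambda_0,\lambda_0)$. For $\lambda\in G$, put
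$$f_\lambda(x):=e^{\ii\lambda x}f(x),\qquad B_\lambda(x):=\frac2{\sigma^2}\int_{-\infty}^xe^{\ii\lambda z}(g-P\Delta)(z)\,dz.$$
Note that $|B_\lambda|\le C$.

\begin{lemma}\label{l:wiener}
For $\chi\in\mathcal S_0$ there exists $\rho\in L^1$, independent of $\eps$, such that $\int\rho=\int\chi$ and $(\chi*f_\lambda)'=\rho*B_\lambda$ for all $\lambda\in G$. In particular, $|(\chi*f_\lambda)'|\le C$.
\end{lemma}

\begin{proof}
Let $V$ have the probability density $\kappa(z)$ equal to $2\sigma^{-2}\E(X-z)_+$ for $z>0$ and to $2\sigma^{-2}\E(z-X)_+$ for $z<0$. Write $Q\varphi(x)=\E\varphi(x+V)$. Taylor's formula gives
\begin{equation}\label{e:taylor}
P\varphi-\varphi=\tfrac12\sigma^2(Q\varphi)''
\end{equation}
for smooth bounded $\varphi$ with bounded derivatives, and hence in the sense of distributions for $\varphi\in L^1$. In particular $1-\E e^{\ii tX}=\frac12\sigma^2t^2\hat\kappa(t)$, so $\hat\kappa$ has no zero in $(-\lambda_0,\lambda_0)$.

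Wiener's lemma \cite[Chapter II]{Kor} states that, if the Fourier transform of an $L^1$ function has no zero on a compact interval, then its reciprocal coincides there with the Fourier transform of an $L^1$ function. Hence there is $\rho\in L^1$ with $\hat\rho(t)\hat\kappa(-t)=\hat\chi(t)$ for all $t$, that is, $\chi*\varphi=\rho*Q\varphi$.

Since $e^{\ii\lambda X}=1$ a.s., (\ref{e:poisson}) and (\ref{e:taylor}) give $(Qf_\lambda)''=B_\lambda'$. As $Qf_\lambda$ is integrable and $B_\lambda(-\infty)=0$, we get $(Qf_\lambda)'=B_\lambda$.
\end{proof}

Define
$$r(x):=\min(x,L-x)_+,\qquad w(y):=(1+y)\un_{\{y\ge0\}}+e^y\un_{\{y<0\}}.$$

\begin{prop}\label{p:apriori}
For all $x\in\R$, one has $f(x)\le C/\omega$ and
\begin{equation}\label{e:linear}
f(x)+f(L-x)\le Cw(x),\qquad g(-x)+g(L+x)\le C\,\E\,w(|X|-x).
\end{equation}
In particular, $f\le C(1+r)$.
\end{prop}

\begin{proof}
Choose $\chi\in\mathcal S_0$ non-negative with integral $1$, and let $F=\chi*f$. Being analytic, $\chi$ is positive almost everywhere. The last inequality in (\ref{e:f}) therefore gives $f\le C_0F$, with $C_0=e/\int_{-1}^0\chi$. By Lemma \ref{l:wiener}, $F$ is $C$-Lipschitz. Since $F\ge0$ and $\int F=2/\omega^2$, it follows that $F\le C/\omega$.

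Let $A=\sup_{x\ge0}f(x)/(1+x)$, which is finite. Fix $k\ge1$ such that $\int_0^\infty\chi(\pm(k+z))(1+z)dz\le1/(2C_0)$ for both signs. Then $F(-k)\le A/(2C_0)$. So $f(x)\le A/2+C(x+k)$ for $x\ge0$, and thus $A\le C$.

Similarly, let $A'=\sup_{y\ge0}f(L-y)/(1+y)$. Since $f\le1$ on $[L,\infty)$, we have $F(L+k)\le1+A'/(2C_0)$, and the same argument gives $A'\le C$. Together with (\ref{e:f}), this proves the bound on $f$ in (\ref{e:linear}). The bound on $g$ follows from $g\le e^\eps\E f(\cdot+Y)$, because $\log w$ is non-decreasing and $1$-Lipschitz.
\end{proof}

The function $x\mapsto\E\,w(|X|-x)$ is integrable on $(0,\infty)$. It has a finite first moment there if $\E|X|^3<\infty$.

\subsection{The sine profile}

\begin{prop}\label{p:sine}
Suppose that, along some sequence $\eps\to0$,
\begin{equation}\label{e:conc}
\lim_{K\to\infty}\limsup_{\eps\to0}\int_K^{L-K}g=0.
\end{equation}
Then, along this sequence, $\omega L\to\pi$, $\int_{L/2}^\infty g\to\sigma^2/2$, and
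$$f(x)\sim\frac L\pi\sin\frac{\pi x}L\qquad\text{for any $x=x(\eps)$ such that }r(x)\to\infty.$$
\end{prop}

\begin{proof}
\emph{Step 1: the two masses.} Put $g_0=\int_{-\infty}^{L/2}g$ and $g_1=\int_{L/2}^\infty g$. By (\ref{e:linear}) and (\ref{e:conc}), $\hat g(\omega)=g_0+e^{\ii\omega L}g_1+o(1)$. On the other hand, $\hat g(\omega)\to0$ by (\ref{e:f}) and (\ref{e:psi}). As $g_0+g_1\to\sigma^2$, both $g_0$ and $g_1$ tend to $\sigma^2/2$, and $e^{\ii\omega L}\to-1$. In particular, $\liminf\omega L\ge\pi$.

\emph{Step 2: the scale $1/\omega$.} Fix $\lambda\in G$. Since $e^{\ii\lambda X}=1$,
$$\int_{-\infty}^xe^{\ii\lambda z}P\Delta(z)\,dz=\E\Big[e^{(1-\ii\lambda)\eps}\int_{-\infty}^{x+X+\eps}f_\lambda-\int_{-\infty}^{x+X}f_\lambda\Big].$$
Using $f\le C/\omega$ and $\int f=2/\omega^2$, we deduce that, uniformly in $x$,
\begin{equation}\label{e:B}
B_\lambda(x)=\frac2{\sigma^2}\int_{-\infty}^xe^{\ii\lambda z}g(z)\,dz-(1-\ii\lambda)\,\omega^2\int_0^xf_\lambda+O(\omega).
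\end{equation}
Take $\chi$ as in the previous proof, and let $\Phi(s)=\omega\,(\chi*f_\lambda)(s/\omega)$. These functions are uniformly Lipschitz. By Proposition \ref{p:apriori}, the quantities $\Phi(0)$, $\Phi(\omega L)$ and $\omega^2\int_0^{s/\omega}f_\lambda-\int_0^s\Phi$ are all $O(\omega)$. From any subsequence we can extract a further one along which
$$\omega L\to s^*\in[\pi,\infty],\qquad\frac2{\sigma^2}\int_{-\infty}^{L/2}e^{\ii\lambda z}g(z)\,dz\to\alpha_\lambda,\qquad\Phi\to\Phi_\lambda,$$
the last convergence being locally uniform. For $0<s<s^*$ and fixed $z$, (\ref{e:conc}) and (\ref{e:B}) show that $B_\lambda(s/\omega-z)\to\alpha_\lambda-(1-\ii\lambda)\int_0^s\Phi_\lambda$. By Lemma \ref{l:wiener} and dominated convergence, $\Phi'(s)$ has the same limit. Hence $\Phi_\lambda'(s)=\alpha_\lambda-(1-\ii\lambda)\int_0^s\Phi_\lambda$ and $\Phi_\lambda(0)=0$, so that
$$\Phi_\lambda(s)=\alpha_\lambda\frac{\sin(\mu s)}\mu\quad\text{on }[0,s^*),\qquad\text{where }\mu^2=1-\ii\lambda.$$

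For $\lambda=0$, Step 1 gives $\alpha_0=1$, and $\Phi_0\ge0$ forces $s^*=\pi$. Thus $\omega L\to\pi$ along the whole sequence. For $\lambda\ne0$, we then have $\Phi_\lambda(\pi)=0$. But $\sin(\mu\pi)\ne0$ because $\mu$ is not real, so $\alpha_\lambda=0$. The limits do not depend on the subsequence, and (\ref{e:B}) becomes
\begin{equation}\label{e:Blim}
B_\lambda(x)=\un_{\{\lambda=0\}}\cos(\pi x/L)+o(1)\qquad\text{whenever }r(x)\to\infty.
\end{equation}

\emph{Step 3: local averages.} Write $f^L(x)=\frac L\pi\sin(\pi x/L)$, which lies between $2r(x)/\pi$ and $r(x)$ on $[0,L]$. Now let $\chi\in\mathcal S_0$ be arbitrary. By Lemma \ref{l:wiener} and (\ref{e:Blim}), $(\chi*f_\lambda)'$ is bounded, and it equals $\un_{\{\lambda=0\}}\cos(\pi x/L)\int\chi+o(1)$ whenever $r(x)\to\infty$. Also, $\chi*f_\lambda$ is $O(1)$ at $0$ and at $L$. Integrating from the nearer of these two points gives
$$\chi*f_\lambda(x)=f^L(x)\Big(\un_{\{\lambda=0\}}\int\chi+o(1)\Big)\qquad\text{whenever }r(x)\to\infty.$$
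Next let $\chi$ be any Schwartz function with compactly supported Fourier transform. Using a partition of unity, write it as a finite sum $\sum_{\lambda\in G}e^{-\ii\lambda x}\chi_\lambda(x)$, with $\chi_\lambda\in\mathcal S_0$ and $\int\chi_0=\int\chi$. Then $\chi*f(x)=\sum_\lambda e^{-\ii\lambda x}(\chi_\lambda*f_\lambda)(x)$, so that
\begin{equation}\label{e:avg}
\chi*f(x)=f^L(x)\Big(\int\chi+o(1)\Big)\qquad\text{whenever }r(x)\to\infty.
\end{equation}

\emph{Step 4: removing the average.} When $r(x)\ge1$, Proposition \ref{p:apriori} gives $f(x-z)\le C(1+|z|)f^L(x)$. By density, (\ref{e:avg}) therefore holds for every $\chi$ with $\int(1+|z|)|\chi(z)|dz<\infty$. By (\ref{e:f}), for $\eta>0$,
$$\frac{e^{-\eta}}\eta\int_0^\eta f(x-z)\,dz\le f(x)\le\frac{e^\eta}\eta\int_0^\eta f(x+z)\,dz.$$
Apply (\ref{e:avg}) to both sides and let $\eta\to0$.
\end{proof}

\section{The two ends of the profile}\label{s:ends}

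In this section we assume $\E\log^2J<\infty$ and prove Theorem \ref{t:profile}.

\subsection{Localization of the non-linear term}

By (\ref{e:linear}), $q(L-y)\le Ce^{-y/2}$ for all $y$. Put $w_j(y):=w(y)\min(1,j^2e^{-y/2})$. From (\ref{e:nup}) with $\eta=1$, we get
\begin{equation}\label{e:nbar}
n(L+x)\le\bar n(x):=C\,\E\,w_J(-x-X).
\end{equation}
We have $w_j\le C(1+\log j)$, and $\int|y|^pw_j(y)dy\le C(1+\log j)^{2+p}$ for $p=0,1$. Hence $\bar n$ is bounded, integrable, and tends to $0$ at $-\infty$. Moreover,
\begin{equation}\label{e:nbar1}
\int|x|\,\bar n(x)\,dx\le C\,\E\Theta^3.
\end{equation}
The integrability of $\bar n$ implies (\ref{e:conc}). Proposition \ref{p:sine} now gives $L\sim\ell$ and part (ii) of Theorem \ref{t:profile}.

It is convenient to combine this with Proposition \ref{p:apriori}. Let $f^*(z):=\omega^{-1}\sin(\omega z)\un_{[0,\ell]}(z)$. For every $\eta>0$ there exists $K$ such that, for all small $\eps$,
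\begin{equation}\label{e:approx}
|f(z)-f^*(z)|+|f(L-z)-f^*(z)|\le K+\eta z,\qquad z\ge0.
\end{equation}

\subsection{Near the boundary}

Fix $x\ge0$. Let $\tau_\eps=\inf\{k:x+\Sigma_k+k\eps<0\}$ and $\tau=\tau_0$. Iterating the identity $f=e^\eps\E f(\cdot+Y)-n$, valid on $[0,\infty)$, gives
$$f(x)=e^{k\eps}\E\big[f(x+\Sigma_k+k\eps);\tau_\eps>k\big]-\sum_{l<k}e^{l\eps}\E\big[n(x+\Sigma_l+l\eps);\tau_\eps>l\big].$$
Keep $k$ fixed and let $\eps\downarrow0$. The sum tends to $0$ by (\ref{e:nbar}), and $\un_{\{\tau_\eps>k\}}\to\un_{\{\tau>k\}}$. With $M_k(x):=\E[x+\Sigma_k;\tau>k]$, (\ref{e:approx}) yields
$$\limsup_{\eps\to0}|f(x)-M_k(x)|\le K\,\P(\tau>k)+\eta M_k(x).$$
By optional stopping, $M_k(x)=x-\E[x+\Sigma_\tau;\tau\le k]$. This increases to $-\E\Sigma_\tau$, which equals $R(x)$ by Wald's identity for the ladder heights. Letting $k\to\infty$ and then $\eta\to0$, we obtain $f(x)\to R(x)$. This is part (i).

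For later use, note that $M_{k+1}(x)=\E[M_k(x+X);x+X\ge0]$. Hence $PR=R$ on $[0,\infty)$, where $R=0$ on $(-\infty,0)$.

\subsection{Near the front}

By Helly's theorem, any sequence $\eps\to0$ has a subsequence along which $q(L+\cdot)$ converges to a non-decreasing function $\bar\theta$ at all its continuity points. By (\ref{e:approx}), $\bar\theta(-y)\sim ye^{-y}$ as $y\to\infty$. We identify $\bar\theta$ by the usual martingale argument for fixed points of smoothing transforms \cite{BK05}.

For almost every $x$, the point $x$ and almost surely all the points $x+\xi_j$ are continuity points of $\bar\theta$. The terms $q(L+x+\eps+\xi_j)$ are bounded by $Cw(-x-\xi_j)e^{x+\xi_j}$, which is a.s.\ summable in $j$. So we may pass to the limit in (\ref{e:q}). Iterating the resulting equation, we find that, for almost every $x$ and all $k$,
$$1-\bar\theta(x)=\E\prod_{|u|=k}\big(1-\bar\theta(x+S(u))\big).$$
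By (\ref{e:mart}), $\max_{|u|=k}S(u)\to-\infty$ a.s. Therefore, uniformly over $|u|=k$,
$$-\log\big(1-\bar\theta(x+S(u))\big)\sim-e^xS(u)e^{S(u)},$$
and the product tends to $\exp(-e^xD)$. Thus $\bar\theta=\theta$ almost everywhere. Since $\theta$ is continuous and $q$ is monotone, $q(L+\cdot)\to\theta$ locally uniformly. We have also shown that $\theta(-y)\sim ye^{-y}$.

In particular $\P(D=0)<1$. Since $\P(D=0)$ is a fixed point of the offspring generating function, it is the extinction probability of the tree. Hence $q\le\P(D>0)=\theta(+\infty)$. As $\theta(-\infty)=0$, the convergence is uniform on $\R$. This completes the proof of Theorem \ref{t:profile}.

\section{Proof of Theorems \ref{t:main} and \ref{t:second}}\label{s:proof}

It remains to estimate
$$\delta:=\ell-L.$$
Suppose first that $\E\log^2J<\infty$, so that $\omega\delta\to0$, and put
$$I_m:=\int\sin(\omega x)\,m(x)\,dx,\qquad I_n:=-\int\sin(\omega x)\,n(L+x)\,dx.$$
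Since $\sin\omega(L+x)=\sin\omega(\delta-x)$,
$$\operatorname{Im}\hat g(\omega)=I_m+\cos(\omega\delta)\,I_n+\sin(\omega\delta)\int\cos(\omega x)\,n(L+x)\,dx.$$
The last integral tends to $\sigma^2/2$, by (\ref{e:nbar}) and Proposition \ref{p:sine}. On the other hand, (\ref{e:f}) and (\ref{e:approx}) give $\omega^2\hat f(\omega)\to\int_0^\pi e^{\ii t}\sin t\,dt=\ii\pi/2$, and (\ref{e:psi}) gives $|\psi|\le C\omega^3\beta$. The imaginary part of $\hat g(\omega)=\psi\hat f(\omega)$ therefore reads
\begin{multline}\label{e:key}
(1+o(1))\frac{\sigma^2}2\,\omega\delta+I_m+(1+o(1))I_n\\
=\frac\pi{2\omega^2}\,\E\Big[\cos\omega X-1+\frac{\omega^2X^2}2\Big]+o(\omega\beta).
\end{multline}

\subsection{Finite third moments: Theorem \ref{t:main}(i)}

Here $\beta$ is bounded, and the right-hand side of (\ref{e:key}) is $o(\omega)$ by dominated convergence. Put
$$U(x):=e^{-x}\theta(x),\qquad m_0:=PR-R,\qquad n_0:=PU-U.$$
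Recall that $m_0$ vanishes on $[0,\infty)$. By Theorem \ref{t:profile}(i) and (\ref{e:linear}),
$$\frac{I_m}\omega=e^\eps\,\E\int_0^{Y_+}f(z)\frac{\sin\omega(z-Y)}\omega\,dz\to\E\int_0^{X_+}R(z)(z-X)\,dz=\int x\,m_0(x)\,dx.$$
By Theorem \ref{t:profile}(iii) and (\ref{e:linear}), $n(L+x)\to n_0(x)$ for every $x$. So (\ref{e:nbar}) and (\ref{e:nbar1}) give $I_n/\omega\to-\int x\,n_0(x)dx$. Hence
\begin{equation}\label{e:delta}
\delta\to\frac2{\sigma^2}\Big(\int x\,n_0(x)\,dx-\int x\,m_0(x)\,dx\Big),
\end{equation}
with absolutely convergent integrals. The next lemma identifies this limit.

\begin{lemma}\label{l:abel}
Let $Z=X$ or $Z=-X$, with $\E|Z|^3<\infty$. Let $h$ be measurable, with $0\le h\le Cw$ and $h(x)\sim x$ at $+\infty$. Suppose that $p:=\E h(\cdot+Z)-h$ satisfies $\int(1+|x|)|p(x)|dx<\infty$. Then
$$\lim_{s\downarrow0}\Big(s\int_\R e^{-sx}h(x)\,dx-\frac1s\Big)=-\frac2{\sigma^2}\int x\,p(x)\,dx-\frac{\E Z^3}{3\sigma^2}.$$
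\end{lemma}

\begin{proof}
Call the right-hand side $c_h$. Define $V$ and $Q$ as in Lemma \ref{l:wiener}, with $Z$ in place of $X$. Now $V$ is integrable, with $\E V=\E Z^3/(3\sigma^2)$, so (\ref{e:taylor}) extends to functions of linear growth. Since $Qh$ tends to $0$ at $-\infty$, we get $Qh(x)=2\sigma^{-2}\int(x-z)_+p(z)dz$. As $Qh(x)\sim x$ at $+\infty$, it follows that $\int p=\sigma^2/2$. Writing $h_1(x)=h(x)-x_+$, we conclude that $Qh_1(x)\to c_h$ as $x\to+\infty$.

For $0<s\le1/2$, let $A_s(y)=s\int_0^\infty e^{-sx}h_1(x+y)dx$. We have just shown that $\E A_s(V)\to c_h$ as $s\to0$. Moreover $A_s'=s(A_s-h_1)$ and $|A_s(y)|\le C(1/s+|y|)$. Treating $|y|\le1/s$ and $|y|>1/s$ separately, we obtain $|A_s(y)-A_s(0)|\le C|y|$ for all $y$. Since $h_1(y)=o(y)$ at $+\infty$, $A_s'\to0$ locally uniformly. Dominated convergence then gives $\E A_s(V)-A_s(0)\to0$. Finally, $A_s(0)=s\int_\R e^{-sx}h(x)dx-1/s+O(s)$.
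\end{proof}

Apply the lemma to $(h,Z)=(R,X)$ and to $(h,Z)=(U(-\,\cdot),-X)$. The terms in $\E X^3$ cancel, so the limit in (\ref{e:delta}) is the sum of the two finite limits given by the lemma. For the first,
$$s\int_\R e^{-sx}R(x)\,dx-\frac1s=\frac{\E H}{1-\E e^{-sH}}-\frac1s\to\frac{\E H^2}{2\,\E H}=c_0.$$
For the second, the change of variable $t=e^{-x}$ gives
$$s\int_\R e^{-sx}U(-x)\,dx=s\,\E\int_0^\infty t^{s-2}(1-e^{-tD})\,dt=\frac{\Gamma(1+s)}{1-s}\,\E D^{1-s}.$$
Since $\Gamma(1+s)/(1-s)=1+(1-\gamma)s+O(s^2)$, the limit defining $c_1$ exists, and the second limit equals $c_1$. Thus $L=\ell-c_0-c_1+o(1)$, and Theorem \ref{t:profile}(i) concludes the proof.

\subsection{Large families: Theorem \ref{t:main}(ii)}

Here we only assume $\E|X|^3<\infty$, so Section \ref{s:ends} is not available. By (\ref{e:linear}), $q(x)\le C(1+x)e^{x-\ell+\delta}$. It is thus enough to show that, if $\delta\ge-K_0$ along some sequence $\eps\to0$, then $\E\log^3J<\infty$. We work along such a sequence.

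By (\ref{e:psi}), $|\psi|\le C\omega^3$, so $|\int\sin(\omega x)g(x)dx|\le C\omega$. We have $|\sin\omega x|\le\omega|x|$ for $x<0$, and $|\sin\omega x|\le\omega((x-L)_++K_0)$ for $x>\ell$. By (\ref{e:linear}), these two half-lines contribute $O(\omega)$ to the integral. On $[0,\ell]$ we have $\sin\omega x\ge\frac2\pi\omega\min(x,\ell-x)$. Since $r(x)\le K_0+\min(x,\ell-x)_+$, we obtain
\begin{equation}\label{e:rg}
\int r(x)g(x)\,dx\le C.
\end{equation}
This implies (\ref{e:conc}). By Proposition \ref{p:sine}, there exists $y_0\ge2$ such that, for small $\eps$ and $y_0\le y\le L/2$, one has $f(L-y)\ge y/2$, and hence $q(L-y)\ge e^{-y}$. Inserting (\ref{e:nlow}) into (\ref{e:rg}), with $y=L-x-Y$, gives
$$\E\int_{y_0}^{L/2}y\;r(L-y-Y)\,\un_{\{e^y\le J-1\}}\,dy\le C.$$
By Fatou's lemma, $\E\int_{y_0}^\infty y(y+X)_+\un_{\{e^y\le J-1\}}dy<\infty$. On the event $\{\log(J-1)\ge4(|X|+y_0)\}$, the inner integral is at least $\frac1{16}\log^3(J-1)$. On its complement, $\log J\le C(1+|X|)$. Therefore $\E\log^3J<\infty$.

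\subsection{Infinite third moments: Theorem \ref{t:second}}

Now $\beta\to\infty$, so errors of size $O(\omega)$ are negligible in (\ref{e:key}). Write $a=\omega X$ and $b=\omega\log J$.

Start from $I_m=e^\eps\E\int_0^{Y_+}f(z)\sin\omega(z-Y)dz$. On the range of integration, $z\le\Theta$ and the sine is at most $\min(1,\omega\Theta)$ in absolute value. By (\ref{e:approx}), replacing $f$ by $f^*$ costs at most
$$C\,\E\big[(K\Theta+\eta\Theta^2)\min(1,\omega\Theta)\big]\le CK\omega+C\eta\omega\beta.$$
As $\eta$ is arbitrary, this cost is $o(\omega\beta)$. Replacing $Y$ by $X$ and $e^\eps$ by $1$ costs $O(\eps)$. So
\begin{equation}\label{e:Im}
I_m=\omega^{-2}\,\E\int_0^\pi\un_{\{t<a\}}\sin t\,\sin(t-a)\,dt+o(\omega\beta).
\end{equation}

To treat $I_n$, we compare $n$ with
$$n^*(x):=\un_{\{x\ge0\}}\,e^\eps\,\E\big[f(x+Y);\,x+Y\ge L-\log J\big].$$
By (\ref{e:nlow}) and (\ref{e:nup}), $|n-n^*|(x)\le e^\eps\E[f(x+Y)h_J(L-x-Y)]$, where
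$$h_j(y):=\begin{cases}\exp\big(-(j-1)q(L-y)\big),&y\le\log j,\\ \min\big(1,C_\eta j^{1+\eta}q(L-y)\big),&y>\log j.\end{cases}$$
Theorem \ref{t:profile}(i)--(ii) and (\ref{e:f}) show that $f\ge c$ on $[0,L]$. Together with (\ref{e:linear}), this gives $ce^{-y}\le q(L-y)\le C_\eta e^{-y/(1+\eta)}$ for $0\le y\le L$. For such $y$, we deduce that $h_j(y)\le C_\eta e^{-d/2}$, where $d$ is the distance from $y$ to the interval $[\log j,(1+3\eta)\log j]$. Also $h_j\le1$ everywhere, and $f(L-y)\le Cw(y)\un_{\{y\le L\}}$. Therefore
$$\int f(L-y)h_J(y)\,|\sin\omega(y+Y)|\,dy\le(C\eta\Theta^2+C_\eta\Theta)\min(1,\omega\Theta).$$
Taking expectations, we see that replacing $n$ by $n^*$ in $I_n$ costs $o(\omega\beta)$. Thus
$$I_n=e^\eps\,\E\int_{-\infty}^{\log J}f(L-y)\sin\omega(y+Y)\,\un_{\{y+Y\le L\}}\,dy+o(\omega\beta).$$

The range $y<0$ contributes $O(\omega)$. On $[0,\log J]$, we replace $f(L-y)$ by $f^*(y)$, $e^\eps$ by $1$, and $Y$ by $X$ in the sine, exactly as for $I_m$. We also replace the indicator by $\un_{\{y+X\le\ell\}}$. The two indicators differ on an interval of length $o(1/\omega)$, which meets $[0,\log J]$ only if $\Theta\ge\ell/2$. Since $f^*\le1/\omega$ and $\P(\Theta\ge\ell/2)\le\omega^3\beta$, this too costs $o(\omega\beta)$. The substitution $t=\pi-\omega y$ now gives
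\begin{equation}\label{e:In}
I_n=\omega^{-2}\,\E\int_0^\pi\un_{\{t\ge a,\ t>\pi-b\}}\sin t\,\sin(t-a)\,dt+o(\omega\beta).
\end{equation}
The main terms in (\ref{e:Im}) and (\ref{e:In}), and the right-hand side of (\ref{e:key}), are all $O(\omega\beta)$. Hence (\ref{e:key}) yields
\begin{equation}\label{e:delta2}
\delta=\frac2{\sigma^2\omega^3}\,\E\,\Psi(a,b)+o(\beta)=O(\beta).
\end{equation}
Since $\log q(0)=-\ell+\delta+O(1)$ by Theorem \ref{t:profile}(i), Theorem \ref{t:second} follows.

\subsection{Large steps: Theorem \ref{t:main}(iii)}

Assume $\E\log^3J<\infty$ and $\E|X|^3=\infty$. By (\ref{e:XJ}), $\P(X\le-y,\,J\le e^{y/2})\le e^{-y/2}$ for $y>0$, so $\E X_-^3<\infty$. Thus $\Theta-X_+$ has a finite third moment, and
$$\beta\le C+C\,\E\big[X_+^2\min(X_+,1/\omega)\big].$$
For $a\le0$, we have $\Psi(a,0)\ge0$. For $a>0$, differentiation in $a$ gives
$$\Psi(a,0)=\frac12\int_0^a\big(\pi s-(\pi-s)_+\sin s\big)\,ds\ge c\,a^2\min(a,1).$$
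So $\omega^{-3}\E\Psi(\omega X,0)\ge c\beta-C$. Next, $|\Psi(a,b)-\Psi(a,0)|\le b^2\min(1,|a|+b)$, and H\"older's inequality gives
$$\omega^{-3}\,\E\big|\Psi(\omega X,\omega\log J)-\Psi(\omega X,0)\big|\le\E\big[\log^2J\,\min(\Theta,1/\omega)\big]\le C\beta^{1/3}.$$
By (\ref{e:delta2}), $\delta\ge c\beta\to\infty$. Theorem \ref{t:profile}(i) then completes the proof of Theorem \ref{t:main}.

\section{Connection with the Brunet--Derrida picture}\label{s:BD}

In the picture of Brunet and Derrida \cite{BD}, applied to survival probabilities in \cite{DS,SD}, a cut-off front consists of the critical travelling wave joined to one arch of a tilted sine function. Theorem \ref{t:profile} establishes this picture for branching random walks, with the renewal function $R$ describing the layer next to the cut-off.

The constants of Theorem \ref{t:main} have a simple meaning in these terms. In the averaged sense of Lemma \ref{l:abel}, $R(x)$ behaves like $x+c_0$ and $e^x\theta(-x)$ like $x+c_1$. The arch thus extrapolates to zero at $-c_0$ and at $L+c_1$, and (\ref{e:key}) says that these two points are half a period apart. For non-arithmetic laws, Buraczewski, Iksanov and Mallein \cite{BIM} give necessary and sufficient conditions, also of third-moment type, for an expansion $\E[D;D\le x]=\log x+c_D+o(1)$. When it holds, integration by parts shows that $c_1=c_D+1-\gamma$.

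One can also prescribe the survival probability and ask for the slope. In case (i) of Theorem \ref{t:main}, $q_{\eps_N}(0)\sim1/N$ as $N\to\infty$ if and only if
$$\eps_N=\frac{\pi^2\sigma^2}{2\big(\log N+c_0+c_1+\log\E H+o(1)\big)^2}.$$
This determines the term of order $(\log N)^{-3}$ in the velocity shift, and shows that there is no term of order $\log\log N/(\log N)^3$. The formula concerns the killed walk only, and we make no claim about the $N$-particle branching-selection system.

\appendix
\section{The moment assumptions}

Let $W:=\sum_je^{\xi_j}$, and let $\nu$ be the number of children. The next lemma translates the conditions on $J$ into more familiar ones.

\begin{lemma}
Let $p\in\{2,3\}$.
\begin{itemize}
\item[(i)] If $\E|X|^p<\infty$, then $\E\log^pJ<\infty$ if and only if $\E[W\log_+^pW]<\infty$.
\item[(ii)] If the steps are i.i.d.\ and independent of $\nu$, then $\E\log^pJ<\infty$ if and only if $\E[\nu\log_+^p\nu]<\infty$.
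\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $je^{\xi_j}\le W$, we have $\log j\le\log_+W+|\xi_j|$, which gives one implication. Conversely, suppose $W>1$ and consider $W\log^pW=\sum_je^{\xi_j}\log^pW$. The terms with $e^{\xi_j}\ge W^{1/3}$ or $j\ge W^{1/3}$ add up to at most $3^p\sum_je^{\xi_j}(|\xi_j|^p+\log^pj)$. The others add up to at most $W^{2/3}\log^pW\le CW$.

(ii) Bounding each rank by $\nu$ gives $\E\log^pJ\le\E[\nu\log_+^p\nu]/\E\nu$. Conversely, choose $K$ so that a step exceeds $-K$ with probability at least $3/4$. Given $\nu$, with probability at least $1/2$, at least $\nu/2$ steps exceed $-K$. Hence $\E\log^pJ\ge\frac12e^{-K}\E\sum_{j\le\nu/2}\log^pj$.
\end{proof}

By \cite[Theorem 1.1]{Chen}, $D$ vanishes a.s.\ when $\E[W\log_+^2W]=\infty$. So the assumption of Theorem \ref{t:profile} is necessary for the function $\theta$ to be non-zero.

Finally, the assumptions of \cite{GHS} imply that $\E\nu^{1+\eta}$ and $\E e^{\eta|X|}$ are finite for some $\eta>0$. Young's inequality gives $e^{\xi_j}\log^3j\le e^{(1+\eta)\xi_j}+(\log j)^{3(1+\eta)/\eta}$, so both conditions of Theorem \ref{t:main}(i) hold in that setting.

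\end{document}
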